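\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{Soliton solutions for a critical quasilinear Schr\"odinger equation in $\R^N$ by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single minimization over bounded radial functions gives a short proof of Moameni's existence theorem for a quasilinear Schr\"odinger equation with critical exponent and a potential vanishing on an annulus. The proof works with the original unknown and the original nonlinearity. It needs no Orlicz space, no penalization and no Palais--Smale sequence.
\end{abstract}

\section{Introduction}

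The quasilinear Schr\"odinger equation
$$i\partial_t z=-\eps\Delta z+W(x)z-\mu|z|^{q-2}z-\eps k\,\Delta(|z|^2)z,\qquad x\in\R^N,\ N>2,$$
with $\eps,k,\mu>0$, is of the type used to describe superfluid films \cite{Ku}. A standing wave $z=e^{-iFt}u(x)$ with real profile $u$ solves it when
\begin{equation}\label{eq}
-\eps\Delta u+V(x)u-\eps k\,\Delta(u^2)u=\mu|u|^{q-2}u,\qquad x\in\R^N,
\end{equation}
where $V=W-F$. The quasilinear term raises the critical value of $q$ from $2^*=\frac{2N}{N-2}$ to $22^*=\frac{4N}{N-2}$.

For $q<22^*$, solutions were found by constrained minimization in \cite{PSW,LW}, by a change of variables in \cite{LWW,CJ}, and by the Nehari method in \cite{LWW2}. Moameni \cite{M1} treated $q=22^*$ for the potentials described below, and turned to supercritical nonlinearities in \cite{M2}. For $k=0$, nonlinearities of unrestricted growth had been considered by Alves and Miyagaki \cite{AM}. The proofs in \cite{M1,M2} change variables, pass to an Orlicz space and penalize the nonlinearity as in del Pino and Felmer \cite{dPF}. They then verify the Palais--Smale condition, apply the Mountain Pass Theorem and remove the penalization. The aim of this note is to reach the theorem of \cite{M1} without these steps.

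Let $V:\R^N\to[0,\infty)$ be measurable and radial, and suppose that for some $0<R_1<r_1<r_2<R_2$ and $\alpha>0$,
\begin{align}
V&=0\quad\text{in }\Omega:=\{r_1<|x|<r_2\},\tag{$A_1$}\\
V&\ge\alpha\quad\text{outside }\Lambda:=\{R_1<|x|<R_2\}.\tag{$A_2$}
\end{align}
These are the hypotheses of \cite{M1}. The condition $V\ge0$ is implicit in the norms used there and explicit in \cite{M2}; Remark \ref{sign} shows that it cannot be dropped. Solutions are understood in the weak sense \eqref{weak} below. Theorem 1.1 of \cite{M1} is contained in the case $q=22^*$ of the following statement.

\begin{Th}\label{main}
Let $q=22^*$, or more generally $q>\max\{4,2^*\}$. There are $\eps_0,C>0$ such that for every $\eps\in(0,\eps_0)$ equation \eqref{eq} has a solution $u_\eps\not\equiv0$ satisfying
$$u_\eps,\ u_\eps^2\in H^1_r(\R^N),\qquad 0\le u_\eps\le C\eps^{1/(q-2)},\qquad \lim_{|x|\to\infty}u_\eps(x)=0.$$
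\end{Th}

We minimize under a Nehari inequality together with a pointwise bound $|u|\le\beta$. The bound reduces compactness to dominated convergence. For small $\eps$ the minimizer stays away from the bound, because otherwise cutting off its top would give a better competitor. Besides the basic calculus of $H^1$, only the theorems of Sobolev and Rellich are used.

Several ingredients are borrowed. The constraint goes back to Nehari \cite{Ne} and was applied to quasilinear equations in \cite{LWW2}. Relaxing it to an inequality is a standard device, used for instance in \cite{IMN}. An extra constraint that proves inactive for small $\eps$ appears in Byeon and Wang \cite{BW}, and supercritical functionals are restricted to convex sets of bounded functions in \cite{M3,dOMM}. From \cite{M1} we take the observation that a test function in $\Omega$ and radial decay force smallness away from the origin. Our cutting argument plays the part of the final comparison in \cite{dPF,M1}. No result of these papers is assumed.

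Section 2 fixes the variational setting. The minimization problem is solved in Section 3, and Section 4 shows that the minimizer solves \eqref{eq}.

\section{Variational setting and preliminaries}

Integrals are over $\R^N$, $|\cdot|_s$ is the norm of $L^s(\R^N)$, and $H^1_r$ is the radial subspace of $H^1=H^1(\R^N)$. We always take $\eps\le1$. Constants $C$ do not depend on $\eps$, while constants $C_\eps$ may. Consider the vector spaces
$$Y=\Big\{u\in H^1\cap L^\infty:\int Vu^2<\infty\Big\},\qquad X=Y\cap H^1_r.$$
Products of functions in $H^1\cap L^\infty$ belong to $H^1$, so the quantities
$$A(u)=\int\big(\eps|\nabla u|^2+Vu^2\big),\qquad B(u)=\eps k\int|\nabla(u^2)|^2,\qquad P(u)=\mu\int|u|^q$$
are finite on $Y$. The energy is $J=\frac12A+\frac14B-\frac1qP$.

Only derivatives along lines $t\mapsto u+t\phi$ in $Y$ will be needed. On such a line $A$ and $B$ are polynomials in $t$ and $P$ is of class $C^1$, and their derivatives at $t=0$ are linear in $\phi$. We call $u\in Y$ a solution of \eqref{eq} if, for every $\phi\in Y$,
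\begin{equation}\label{weak}
J'(u)\phi=\int\Big(\eps\nabla u\cdot\nabla\phi+Vu\phi+\eps k\nabla(u^2)\cdot\nabla(u\phi)-\mu|u|^{q-2}u\phi\Big)=0.
\end{equation}
If $V$ is locally integrable, these test functions include all of $C_0^\infty(\R^N)$.

Define
\begin{align*}
G(u)&=J'(u)u=A(u)+B(u)-P(u),\\
\Phi(u)&=qJ(u)-G(u)=\Big(\frac q2-1\Big)A(u)+\Big(\frac q4-1\Big)B(u).
\end{align*}
Since $q>4$, both coefficients in $\Phi$ are positive and $\Phi\ge A$. The first of the next two estimates is the classical radial lemma \cite{St,BL}.

\begin{Prop}
Every $u\in X$ satisfies
\begin{align}
|u(x)|&\le C|x|^{-\frac{N-2}{2}}|\nabla u|_2\qquad(x\ne0),\label{rad}\\
\eps\|u\|_{H^1}^2&\le C\,\Phi(u).\label{coer}
\end{align}
\end{Prop}

\begin{proof}
For radial $u\in C_0^\infty$, the Cauchy--Schwarz inequality gives
$$u(r)^2\le\Big(\int_r^\infty|u'|\,ds\Big)^2\le\frac{r^{2-N}}{N-2}\int_0^\infty|u'|^2s^{N-1}\,ds,$$
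and \eqref{rad} follows by density. Using \eqref{rad} in $\Lambda$ and $(A_2)$ outside $\Lambda$, we get $|u|_2^2\le C|\nabla u|_2^2+\alpha^{-1}\int Vu^2$. Hence $\eps\|u\|_{H^1}^2\le CA(u)\le C\Phi(u)$.
\end{proof}

\section{Auxiliary minimization problem}

Define $\beta>0$ by $q\mu\beta^{q-2}=2\alpha$. Differentiating in $s$ and using $(A_2)$, we see that
\begin{equation}\label{mono}
s\mapsto V(x)s^2-\mu s^q\ \text{ is nondecreasing on }[0,\beta]\ \text{ whenever }|x|\le R_1.
\end{equation}
Set
$$M_\eps=\{u\in X:\ u\not\equiv0,\ |u|_\infty\le\beta,\ G(u)\le0\},\qquad m_\eps=\inf_{M_\eps}\Phi.$$
This section is devoted to the following result.

\begin{Th}\label{min}
For all small $\eps$, the infimum $m_\eps$ is attained by a nonnegative function $u_\eps\in M_\eps$.
\end{Th}

We first estimate the level. This is the only use of $(A_1)$.

\begin{Lem}\label{level}
For all small $\eps$, the set $M_\eps$ is nonempty and $m_\eps\le C\eps^{1+2/(q-2)}$.
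\end{Lem}

\begin{proof}
Fix a radial $e\in C_0^\infty(\Omega)$ with $|e|_\infty=1$, and put
$$K=|\nabla e|_2^2+k|\nabla(e^2)|_2^2,\qquad t=\big(\eps K/P(e)\big)^{1/(q-2)}.$$
For small $\eps$ we have $t\le\min\{1,\beta\}$. Since $V=0$ in $\Omega$,
$$A(te)+B(te)\le\eps Kt^2=P(te).$$
Thus $te\in M_\eps$ and $m_\eps\le\Phi(te)\le\frac q2\eps Kt^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Fix $\eps$ as in Lemma \ref{level} and let $\{u_n\}\subset M_\eps$ be a minimizing sequence. Replacing $u_n$ by $|u_n|$ does not change $A$, $B$ or $P$, so we may assume $0\le u_n\le\beta$. By \eqref{coer}, $\{u_n\}$ is bounded in $H^1$, and so is $\{u_n^2\}$ because $u_n\le\beta$. Along a subsequence, $u_n\to u$ a.e., while $u_n\rightharpoonup u$ and $u_n^2\rightharpoonup u^2$ in $H^1$. The limit is radial and $0\le u\le\beta$. Weak lower semicontinuity and Fatou's lemma give
$$A(u)\le\liminf A(u_n),\qquad B(u)\le\liminf B(u_n).$$
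In particular $u\in X$. By \eqref{rad},
$$u_n^q\le\min\big\{\beta^q,\ C_\eps|x|^{-q(N-2)/2}\big\},$$
and the right side is integrable since $q>2^*$. Hence $P(u_n)\to P(u)$ by dominated convergence. It follows that $G(u)\le0$ and $\Phi(u)\le m_\eps$.

It remains to check that $u\not\equiv0$. The condition $G(u_n)\le0$ gives $\eps|\nabla u_n|_2^2\le P(u_n)$, so by Sobolev's inequality
$$0<P(u_n)\le\mu\beta^{q-2^*}\int u_n^{2^*}\le C|\nabla u_n|_2^{2^*}\le C_\eps P(u_n)^{2^*/2}.$$
As $2^*>2$, the numbers $P(u_n)$ are bounded away from zero, and $P(u)>0$. So $u_\eps:=u$ belongs to $M_\eps$ and attains $m_\eps$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The main point is that the minimizer does not reach the bound $\beta$.

\begin{Lem}\label{cut}
For all small $\eps$, we have $|u_\eps|_\infty\le C\eps^{1/(q-2)}<\beta$.
\end{Lem}

\begin{proof}
Write $u=u_\eps$. By \eqref{coer} and Lemma \ref{level}, $|\nabla u|_2\le C\eps^{1/(q-2)}$. Then \eqref{rad} gives
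$$u(x)\le\delta:=C\eps^{1/(q-2)}\qquad\text{for }|x|\ge R_1,$$
and $\delta<\beta$ for small $\eps$. The function $w=\min\{u,\delta\}$ lies in $X\setminus\{0\}$ and can differ from $u$ only where $|x|<R_1$. Almost everywhere,
$$|\nabla w|\le|\nabla u|,\qquad|\nabla(w^2)|\le|\nabla(u^2)|,\qquad Vw^2-\mu w^q\le Vu^2-\mu u^q,$$
the last inequality by \eqref{mono}. Hence $G(w)\le G(u)\le0$, and $w\in M_\eps$.

On the set $\{u>\delta\}$ we have $V\ge\alpha$. If this set had positive measure, we would get $\int Vw^2<\int Vu^2$, and therefore $\Phi(w)<\Phi(u)=m_\eps$, which is impossible. Thus $u\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps_0$ so that Theorem \ref{min} and Lemma \ref{cut} hold for $\eps<\eps_0$, and write $u=u_\eps$. Then $u\not\equiv0$ and $0\le u\le C\eps^{1/(q-2)}$. Since $u\in X$, both $u$ and $u^2$ belong to $H^1_r$, and $u$ vanishes at infinity by \eqref{rad}. We have to prove \eqref{weak}.

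First, $G(u)=0$. Otherwise $tu$ would belong to $M_\eps$ for $t<1$ close to $1$, although $\Phi(tu)<\Phi(u)$. Hence $P(u)=A(u)+B(u)$, and
\begin{equation}\label{trans}
J'(u)u=0,\qquad G'(u)u=(2-q)A(u)+(4-q)B(u)<0.
\end{equation}

Suppose that $J'(u)\phi\ne0$ for some $\phi\in X$. After scaling $\phi$, we have $J'(u)\phi=-1$. By \eqref{trans}, adding a suitable multiple of $u$ to $\phi$ preserves this value and makes $G'(u)\phi=-1$. Then $\Phi'(u)\phi=1-q<0$. For small $t>0$ we therefore have
$$G(u+t\phi)<0,\qquad\Phi(u+t\phi)<m_\eps,\qquad 0<|u+t\phi|_\infty<\beta,$$
where the last inequality uses Lemma \ref{cut} and the boundedness of $\phi$. This contradicts the definition of $m_\eps$. So $J'(u)\phi=0$ for all $\phi\in X$.

Finally, let $\phi\in Y$, and let $\bar\phi$ be its mean over spheres centered at the origin. By Jensen's inequality $\bar\phi\in X$. In the expression
$$J'(u)\phi=\int\eps(1+2ku^2)\,\partial_ru\,\partial_r\phi+\int\big(2\eps ku|\nabla u|^2+Vu-\mu u^{q-1}\big)\phi,$$
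the coefficients of $\partial_r\phi$ and $\phi$ are radial. Integrating in polar coordinates, we obtain $J'(u)\phi=J'(u)\bar\phi=0$.
\end{proof}

The two remarks below are not needed for the theorem.

\begin{Rem}\label{pos}
If $V$ is locally bounded, every nonnegative solution $u\not\equiv0$ is positive. Indeed, let $a=\sqrt{1+2ku^2}$. Taking $\phi=\xi/a$ in \eqref{weak}, with $\xi\in C_0^\infty(\R^N)$, shows that
$$-\eps\,\mathrm{div}(a\nabla u)+a^{-1}(V-\mu u^{q-2})u=0$$
weakly. Regard this as a linear, uniformly elliptic equation with locally bounded coefficients. By Harnack's inequality \cite[Theorem 8.20]{GT}, the supremum of a nonnegative $H^1$ solution over any ball is at most a constant times its infimum there. Hence $u>0$.
\end{Rem}

\begin{Rem}\label{sign}
The theorem fails if $V$ is continuous, satisfies $(A_1)$ and $(A_2)$, and is negative somewhere. Suppose $V\le-c<0$ on a ball $D$, and let $u\not\equiv0$ be a nonnegative solution. Remark \ref{pos} does not use the sign of $V$. So $v=\int_0^u\sqrt{1+2ks^2}\,ds$ satisfies $0<v\le au$ and, in $D$,
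$$-\eps\Delta v\ge\frac{(c+\mu u^{q-2})u}{a}\ge c_0v,\qquad c_0:=\inf_{s\ge0}\frac{c+\mu s^{q-2}}{1+2ks^2}>0.$$
Testing with $\xi^2/v$, for a fixed nonzero $\xi\in C_0^\infty(D)$, gives $c_0|\xi|_2^2\le\eps|\nabla\xi|_2^2$. This is false for small $\eps$.
\end{Rem}

\end{document}
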